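\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator\linsp{span}
\newcommand\sub{\subseteq}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Op}{\mathcal{L}}
\let\la\langle
\let\ra\rangle

\begin{document}

\title[Extending contractive projections to linking algebras]
{A short proof that contractive projections onto sub-TROs
extend to linking algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salmi and Skalski proved that a contractive projection from a ternary
ring of operators (TRO) onto a nondegenerate sub-TRO extends uniquely to
a conditional expectation between the linking algebras. We give a
self-contained proof in which the extension is defined by one formula and
controlled by one estimate. The Effros--Ozawa--Ruan theorem, on which the
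original proof rests, is not assumed. The method also yields the version
for $W^*$-TROs, with no nondegeneracy hypothesis.
\end{abstract}

\maketitle

A ternary ring of operators (TRO) is an off-diagonal corner of a
$C^*$-algebra, namely of its linking algebra, and it is natural to ask
which maps between TROs come from maps between these algebras. Salmi and
Skalski showed that a contractive projection $P$ from a TRO $T$ onto a
nondegenerate sub-TRO $X$ is the corner of a unique conditional
expectation (\cite{SaS}, Theorem~2.1). Their proof starts from
Theorem~2.5 of Effros, Ozawa and Ruan \cite{EOR}, which says that $P$ is
completely contractive and that
\[
P(xy^*t)=xy^*P(t),\qquad P(tx^*y)=P(t)x^*y,\qquad P(xt^*y)=xP(t)^*y
\]
for $t\in T$ and $x,y\in X$. It then builds a conditional expectation on
each diagonal corner, assembles a matrix of four maps, and proves that
this matrix is contractive by two further estimates involving an
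auxiliary column TRO.

In this note the corners are not treated separately. Nondegeneracy implies
that $T$ alone generates its linking algebra as a bimodule over the
linking algebra of $X$, so the extension has to be $btc\mapsto bP(t)c$.
Multiplication by a first row on the left and a second column on the
right moves everything back into $T$ without losing sight of the norm, and
this shows in one step that the map is well defined and contractive. Only
the first two identities above are needed, and we prove them in a few
lines. The third, which is the harder one (as remarked in \cite{Daws},
Section~3), becomes a corollary, as does complete contractivity.

The two lemmas we use are known, and we include their proofs. The first is
Hamana's norm formula (\cite{Ham}, Lemma~2.3), applied once on each side.
The second is the easier part of the theorem from \cite{EOR}, proved by the
usual argument for Tomiyama's theorem (\cite{Tom}; see \cite{BO},
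Theorem~1.5.10). Apart from \cite{SaS}, the closest work we know is that
of Kodaka and Teruya on Morita equivalent inclusions (\cite{KT},
\cite{Kod}). In particular, Lemma~2.5 of \cite{Kod} characterises an
induced bimodule map by an identity similar to \eqref{eq:key} below. There
the given map lives on a diagonal corner, and the passage to the linking
algebra is again made entry by entry.

\section{Notation and preliminaries}

We write $\Op(H,K)$ for the bounded operators between Hilbert spaces $H$
and $K$, and $\la S\ra$ for the norm closed linear span of a set $S$. All
maps are linear. A \emph{TRO} is a norm closed subspace $T\sub\Op(H,K)$
with $TT^*T\sub T$. We regard $T$ as a subspace of the upper right corner
of $\Op(K\oplus H)$. The $C^*$-algebra which it generates there is the
\emph{linking algebra}
\[
\A_T=\begin{pmatrix}\la TT^*\ra & T\\ T^* & \la T^*T\ra\end{pmatrix}.
\]
A sub-TRO $X\sub T$ is called \emph{nondegenerate} when
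$\la XT^*T\ra=T=\la TT^*X\ra$.

Throughout, $X$ is a sub-TRO of $T$, and we abbreviate $A=\A_T$ and
$B=\A_X$. Let $p$ and $q$ be the projections of $K\oplus H$ onto $K$ and
$H$. Thus $pB\sub B$ is the first row of $B$, $Bq\sub B$ is its second
column, and
\[
pAq=T,\qquad pBq=X,\qquad pBp=\la XX^*\ra,\qquad qBq=\la X^*X\ra.
\]
For $x\in X$ the closed ideals $\la BpB\ra$ and $\la BqB\ra$ of $B$
contain $x^*x$ and $xx^*$, respectively, so both contain $x$. Since $X$
generates $B$,
\begin{equation}\label{eq:full}
\la BpB\ra=B=\la BqB\ra.
\end{equation}

\begin{lemma}\label{lem:norm}
For every $b\in B$,
\[
\|b\|=\sup\{\,\|ubw\| : u\in pB,\ w\in Bq,\ \|u\|\le1,\ \|w\|\le1\,\}.
\]
\end{lemma}

\begin{proof}
Let $0<r<\|b\|$ and put $g=(b^*b-r^2)_+$, a nonzero element of $B$. By
\eqref{eq:full} there is $w\in gBq$ with $\|w\|=1$. From
$gb^*bg\ge r^2g^2$ we get $w^*b^*bw\ge r^2w^*w$, so $\|bw\|\ge r$. Hence
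$\|b\|=\sup_w\|bw\|$. Symmetrically $\|b\|=\sup_u\|ub\|$, and it remains
to apply the second formula to $bw$.
\end{proof}

\begin{lemma}\label{lem:mod}
If $P$ is a contractive projection from $T$ onto $X$, then
$P(ct)=cP(t)$ and $P(td)=P(t)d$ for all $t\in T$, $c\in\la XX^*\ra$ and
$d\in\la X^*X\ra$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first identity. Identify the biduals
of $T$, $X$ and $C=\la XX^*\ra$ with their weak$^*$ closures in $A^{**}$.
Then $T^{**}$ and $X^{**}$ are left $C^{**}$-modules, and $Q=P^{**}$ is a
contractive projection from $T^{**}$ onto $X^{**}$ extending $P$. Take a
projection $e\in C^{**}$ and $t\in T^{**}$, and put $f=1-e$ and
$y=fQ(et)\in X^{**}$. As $ey=0$, for every $s>0$ we have
\[
(1+s)^2\|y\|^2=\|fQ(et+sy)\|^2\le\|et+sy\|^2\le\|t\|^2+s^2\|y\|^2.
\]
Letting $s\to\infty$ gives $fQ(et)=0$. The same computation with $e$ and
$f$ interchanged gives $eQ(ft)=0$. Therefore $Q(et)=eQ(et)=eQ(t)$, and
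the projections span a norm dense subspace of $C^{**}$.
\end{proof}

A \emph{conditional expectation} is a contractive projection $E$ from a
$C^*$-algebra onto a $C^*$-subalgebra. By Tomiyama's theorem (\cite{BO},
Theorem~1.5.10), $E$ is a completely positive bimodule map over that
subalgebra. Our two theorems use only the bimodule property and
positivity, and both are already at hand. The first is
Lemma~\ref{lem:mod} in the case where $T$ and $X$ are $C^*$-algebras. The
second holds because, for each state $\varphi$ of the subalgebra,
$\varphi\circ E$ is a norm-preserving extension of $\varphi$ and hence a
state.

\section{Main result}

We can now prove Theorem~2.1 of \cite{SaS}.

\begin{theorem}\label{thm:main}
Let $P$ be a contractive projection from a TRO $T$ onto a nondegenerate
sub-TRO $X$. There is exactly one conditional expectation $E$ from $\A_T$
onto $\A_X$ whose upper right entry is $P$. It acts entrywise,
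\[
E=\begin{pmatrix}PP^\dagger & P\\ P^\dagger & P^\dagger P\end{pmatrix},
\]
where $P^\dagger(t^*)=P(t)^*$ for $t\in T$, and the diagonal entries are
determined by
\[
PP^\dagger\Bigl(\sum_i t_ix_i^*\Bigr)=\sum_i P(t_i)x_i^*,
\qquad
P^\dagger P\Bigl(\sum_i x_i^*t_i\Bigr)=\sum_i x_i^*P(t_i)
\]
for finite sums with $t_i\in T$ and $x_i\in X$.
\end{theorem}

\begin{proof}
Let $\tilde B=B+\mathbb{C}1$ and $A_0=\linsp(\tilde BT\tilde B)\sub A$.
For a finite sum $a=\sum_i b_it_ic_i$ with $b_i,c_i\in\tilde B$ and
$t_i\in T$, put
\[
E(a)=\sum_i b_iP(t_i)c_i\in B.
\]
If $u\in pB$ and $w\in Bq$, then $ub_ip\in\la XX^*\ra$ and
$qc_iw\in\la X^*X\ra$, so Lemma~\ref{lem:mod} gives
$ub_iP(t_i)c_iw=P(ub_it_ic_iw)$. Summing over $i$,
\begin{equation}\label{eq:key}
uE(a)w=P(uaw)\qquad(u\in pB,\ w\in Bq).
\end{equation}
By Lemma~\ref{lem:norm} it follows that $\|E(a)\|\le\|a\|$. In particular
$E(a)$ does not depend on the way $a$ is written, and $E$ extends to a
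linear contraction $\overline{A_0}\to B$ which still satisfies
\eqref{eq:key}.

Nondegeneracy says that $T^*=\la T^*TX^*\ra=\la X^*TT^*\ra$. Substituting
the second expression into the first, and using $TT^*T\sub T$, we obtain
$T^*\sub\la X^*TX^*\ra$. Since $TX^*T\sub T$, this in turn gives
\begin{equation}\label{eq:dense}
\la TT^*\ra=\la TX^*\ra,\qquad \la T^*T\ra=\la X^*T\ra.
\end{equation}
So $\overline{A_0}$ contains all four corners of $A$, and $E$ is defined
on the whole of $A$.

For $b\in B$ we have $ubw\in X$, so $uE(b)w=ubw$ by \eqref{eq:key}, and
$E(b)=b$ by Lemma~\ref{lem:norm}. Thus $E$ is a conditional expectation
onto $B$. The formulas $E(t)=P(t)$, $E(tx^*)=P(t)x^*$ and
$E(x^*t)=x^*P(t)$ are instances of its definition, and $E(t^*)=P(t)^*$
because $E$ is positive. In view of \eqref{eq:dense}, $E$ has the stated
matrix form.

If $E'$ is any conditional expectation onto $B$ with $pE'(t)q=P(t)$ for
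$t\in T$, then the bimodule property gives
$uE'(a)w=pE'(uaw)q=P(uaw)=uE(a)w$ for $a\in A$, $u\in pB$ and $w\in Bq$.
Hence $E'=E$ by Lemma~\ref{lem:norm}.
\end{proof}

For nondegenerate inclusions, the rest of Theorem~2.5 of \cite{EOR} now
follows.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, $P$ is completely
contractive and $P(xt^*y)=xP(t)^*y$ for all $t\in T$ and $x,y\in X$.
\end{corollary}

\begin{proof}
The map $P$ is a restriction of the completely positive contraction $E$,
and $P(xt^*y)=E(xt^*y)=xE(t^*)y=xP(t)^*y$.
\end{proof}

\section{Extension to $W^*$-TROs}

The identity \eqref{eq:key} also settles the case of \emph{$W^*$-TROs},
that is, of weak$^*$ closed TROs. Theorem~3.3 of \cite{SaS} treats a normal
$P$, assuming that $\A_T$ acts nondegenerately on $K\oplus H$ and that
$XT^*T$ and $TT^*X$ span weak$^*$ dense subspaces of $T$. In that
situation a vector annihilated by $X$ and $X^*$ is annihilated by $T$ and
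$T^*$, so $\A_X$ acts nondegenerately too. The algebras $M$ and $N$ below
are then $\A_T''$ and $\A_X''$, and that theorem is a special case of the
following one.

\begin{theorem}\label{thm:W}
Let $X\sub T\sub\Op(H,K)$ be $W^*$-TROs, and let $M$ and $N$ be the
weak$^*$ closures of $\A_T$ and $\A_X$. Every contractive projection $P$
from $T$ onto $X$ extends uniquely to a conditional expectation $E$ from
$M$ onto $N$. If $P$ is weak$^*$ continuous, then $E$ is normal.
\end{theorem}

\begin{proof}
We have $pMq=T$ and $pNq=X$. If $b\in N$ and $ubw=0$ for all $u\in pB$
and $w\in Bq$, then $BbB=\{0\}$ by \eqref{eq:full}, so $b=0$. Hence, for
a given $a\in M$, at most one element $E(a)\in N$ satisfies
\eqref{eq:key}.

The first paragraph of the proof of Theorem~\ref{thm:main} did not use
nondegeneracy, so it provides a contraction
$E_0\colon\overline{A_0}\to B$ satisfying \eqref{eq:key}. By
\eqref{eq:full},
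\[
BMB\sub\la B(pMq)B\ra=\la BTB\ra\sub\overline{A_0}.
\]
Fix a contractive approximate identity $(e_\lambda)$ of $B$. For $a\in M$
let $E(a)\in N$ be a weak$^*$ cluster point of the net
$E_0(e_\lambda ae_\lambda)$. Then $\|E(a)\|\le\|a\|$, and \eqref{eq:key}
holds because
\[
uE_0(e_\lambda ae_\lambda)w=P(ue_\lambda ae_\lambda w)\to P(uaw)
\]
in norm. As \eqref{eq:key} determines $E(a)$, the map $E$ is linear, fixes
$N$ pointwise and, by Lemma~\ref{lem:mod}, agrees with $P$ on $T$. Any
conditional expectation onto $N$ which extends $P$ is a $B$-bimodule map,
so it satisfies \eqref{eq:key} and equals $E$.

Finally, the functionals $b\mapsto\omega(ubw)$, with $u\in pB$,
$w\in Bq$ and $\omega\in N_*$, separate the points of $N$ and so span a
norm dense subspace of $N_*$. Their compositions with $E$ are the
functionals $a\mapsto\omega(P(uaw))$, which are normal when $P$ is
weak$^*$ continuous. Since $M_*$ is norm closed in $M^*$, the map $E$ is
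then normal.
\end{proof}

In contrast, nondegeneracy cannot simply be omitted from
Theorem~\ref{thm:main}. Let $T$ consist of the rows $(f,g)$ with
$f\in C_0(0,1]$ and $g\in C[0,1]$, and let $P(f,g)=(f,0)$ and $X=P(T)$.
Here $p\in\A_T$, and for a conditional expectation $E$ onto $\A_X$ the
element $pE(p)p$ would be a unit for $\la XX^*\ra=C_0(0,1]$.

\end{document}
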